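# A short proof of regularity for the relativistic heat equation in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo, Caselles and Moll proved that the entropy solution of the one-dimensional relativistic heat equation is smooth inside its support when the initial datum is Lipschitz and positive on a compact interval and zero elsewhere. We give a short proof of their whole theorem in the original variables. It rests on one explicit barrier for the velocity and one integration by parts. The proof also gives a $C^{1/2}$ bound up to the fronts at every time. It shows moreover that $u_t$ is a finite measure for every nonnegative $BV$ datum.

## 1. Introduction

We consider nonnegative entropy solutions of

$$
u_t=\left(\frac{u\,u_x}{\sqrt{u^2+u_x^2}}\right)_x,\qquad t>0,\ x\in\mathbb R,\qquad u(0)=u_0. \tag{1}
$$

The equation with viscosity $\nu$ and light speed $c$ reduces to (1) by $u(t,x)=\tilde u(\nu t/c^2,\nu x/c)$, so we take $\nu=c=1$. The hypothesis on the datum is

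$$
u_0\in W^{1,\infty}(a,b),\qquad u_0\ge\kappa>0\ \text{ on }[a,b],\qquad u_0=0\ \text{ outside }[a,b]. \tag{H}
$$

Write

$$
I_t=(a-t,b+t),\qquad \ell(t)=b-a+2t,\qquad D=\{(t,x):t>0,\ x\in I_t\}.
$$

### Known results

**Theorem** (Carrillo–Caselles–Moll [8, Theorem 1.1]). *Assume (H) and $\int u_0=1$. The entropy solution $u\in C([0,T];L^1(\mathbb R))$ of (1) has the following properties.*

* *(i) For $t>0$, $u(t)\ge\kappa(t)>0$ in $I_t$ and $u(t)=0$ outside $\overline{I_t}$.*
* *(ii) For almost every $t$, $u(t)\in BV(\mathbb R)\cap W^{1,1}(I_t)$. Moreover, $u(t)$ is smooth inside its support.*
* *(iii) If also $u_0\in W^{2,1}(a,b)$, then $u_t$ is a Radon measure in $(0,T)\times\mathbb R$.*

The proof of (ii) in [8] passes to mass coordinates, where the fronts become a singular Neumann condition. It regularizes the equation and the boundary condition, constructs a boundary barrier, and proves global and local Bernstein estimates. It then returns to the original variables and verifies the entropy inequalities across the moving jumps. For (i), [8] refers to the entropy sub- and supersolutions of [3]; see [6] for extensions. Part (iii) is quoted from [4, 10].

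Calvo, Campos, Caselles, Sánchez and Soler [7] extended the theorem to data with finitely many interior singularities, by the same method. I know of no other approach to the theorem. Earlier, Andreu, Caselles and Mazón [2] proved smoothness for log-concave data, and showed that $u_t$ is a measure under additional assumptions on $u_0$.

### What is new

We prove the following two statements.

**Theorem 1.** *Assume (H). Put*

$$
M=\int u_0,\qquad L=\max\{3,\|u_0'/u_0\|_{L^\infty(a,b)}\},\qquad K=\sqrt{1+L^2},\qquad \omega(r)=K(r+2\sqrt r).
$$

*The entropy solution $u$ of (1) belongs to $C^\infty(D)$. For every $t>0$ it vanishes outside $\overline{I_t}$, and for all $x,y\in I_t$,*

$$
\frac{M}{\ell(t)}\,e^{-\omega(\ell(t))}\le u(t,x)\le \frac{M}{\ell(t)}\,e^{\omega(\ell(t))}, \tag{2}
$$

$$
-K\Big(1+\frac1{\sqrt{b+t-x}}\Big)\le \frac{u_x}{u}(t,x)\le K\Big(1+\frac1{\sqrt{x-a+t}}\Big), \tag{3}
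$$

$$
|\log u(t,x)-\log u(t,y)|\le\omega(|x-y|). \tag{4}
$$

*In particular, $u(t)\in BV(\mathbb R)\cap W^{1,q}(I_t)$ for every $t>0$ and every $1\le q<2$.*

**Theorem 2.** *Let $0\le u_0\in BV(\mathbb R)$, and let $u$ be the entropy solution of (1). For every $T>0$, $u_t$ is a finite Radon measure in $(0,T)\times\mathbb R$, with*

$$
|u_t|\big((0,T)\times\mathbb R\big)\le (T+\sqrt T)\,\big(\|u_0\|_1+|Du_0|(\mathbb R)\big).
$$

Theorem 1 contains (i) and (ii). Since (H) implies $u_0\in BV(\mathbb R)$, Theorem 2 contains (iii) and shows that the $W^{2,1}$ hypothesis is unnecessary. The bounds (3) and (4), and Theorem 2 for general $BV$ data, appear to be new.

The main contribution is the proof. We approximate only the datum, and work with smooth positive solutions of (1) itself on the whole line. There are no mass coordinates, artificial viscosity, boundary conditions, Bernstein computations or entropy calculations at jumps. We use no earlier result on the support, positivity or regularity of entropy solutions. The proof occupies Sections 2–4, and Section 5 is an optional complement.

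Two ingredients have precedents. Caselles [9] showed that a global bound on $\nabla\log u$ is preserved by the flow, which is the reason our approximations stay smooth. The functional in Lemma 5 is a generalized Fisher information. Caillet and Santambrogio [5] proved monotonicity of such functionals along the JKO scheme, including for relativistic costs. We need its dissipation term, which is the analogue of the classical one for the heat equation [12].

## 2. Smooth positive solutions

### Results quoted

We use three standard facts. The first is the well-posedness theorem that gives meaning to "the entropy solution".

**(W)** (Andreu–Caselles–Mazón [1].) For each $0\le u_0\in L^1(\mathbb R)\cap L^\infty(\mathbb R)$, problem (1) has a unique entropy solution $0\le u\in C([0,\infty);L^1(\mathbb R))$. Any two such solutions satisfy
$$\|(u(t)-\bar u(t))^+\|_1\le\|(u_0-\bar u_0)^+\|_1 .$$

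The other two are textbook facts about uniformly parabolic equations.

**(P1)** (Cauchy problem; [11, Ch. V, Theorem 8.1, and Ch. IV, Theorem 5.1].) Let $\alpha,\beta,q_0\in C^\infty(\mathbb R)$ be bounded together with all their derivatives, and let $\inf\alpha>0$. Then
$$q_t=(\alpha(q)q_x)_x+\beta(q)q_x,\qquad q(0)=q_0,$$
has a smooth solution on $[0,T]\times\mathbb R$. All its derivatives are bounded, and $|q|\le\|q_0\|_\infty$.

**(P2)** (Linear interior estimates; [11, Ch. III, Theorem 10.1, and Ch. IV, Theorem 10.1].) Let $0<\lambda\le\alpha(t,x)\le\lambda^{-1}$ and $|\beta(t,x)|\le\lambda^{-1}$ in an open rectangle $Q$, and let $Q'\Subset Q$. Hölder norms are parabolic.

* *De Giorgi–Nash.* Smooth solutions of $q_t=(\alpha q_x)_x+\beta q_x$ satisfy $\|q\|_{C^\gamma(Q')}\le C\sup_Q|q|$. Here $\gamma\in(0,1)$ and $C$ depend only on $\lambda,Q,Q'$.
* *Schauder.* For integers $k\ge0$ and $\gamma\in(0,1)$, smooth solutions of $q_t=\alpha q_{xx}+\beta q_x$ satisfy $\|q\|_{C^{k+2+\gamma}(Q')}\le C\sup_Q|q|$. Here $C$ depends also on $k,\gamma$ and the $C^{k+\gamma}(Q)$ norms of $\alpha,\beta$.

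### The velocity equation

For a smooth positive function $u$, set

$$
w=\log u,\qquad p=w_x,\qquad z=g(p):=\frac p{\sqrt{1+p^2}},\qquad s=\frac1{\sqrt{1+p^2}} .
$$

Thus $z=ps$, $z^2+s^2=1$ and $|z|<1$. Equation (1) reads $u_t=(uz)_x$, so $-z$ is the velocity of the mass. Define

$$
A=g'(p)=s^3,\qquad B=g(p)+pg'(p)=z(1+s^2).
$$

Then $0<A\le1$ and $|B|\le2$. Dividing (1) by $u$, and then differentiating in $x$, gives

$$
w_t=z_x+pz=Aw_{xx}+zw_x, \tag{5}
$$

$$
p_t=(z_x+pz)_x=(Ap_x)_x+Bp_x. \tag{6}
$$

Since $z_t=Ap_t$ and $z_x=Ap_x$, multiplying (6) by $A$ gives

$$
z_t=Az_{xx}+Bz_x. \tag{7}
$$

Call a datum *admissible* if it equals $e^{w_0}$, where $w_0\in C^\infty(\mathbb R)$ is affine near each of $\pm\infty$ and tends to $-\infty$ there.

**Lemma 3.** *The entropy solution with an admissible datum is smooth and positive on $[0,\infty)\times\mathbb R$. On each strip $[0,T]\times\mathbb R$, the function $p$ and its derivatives are bounded, while $u$ and its derivatives decay exponentially in $|x|$.*

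*Proof.* Let $R=\|w_0'\|_\infty$. Modify $A$ and $B$, as functions of $p$, outside $[-R,R]$ so that (P1) applies. Solve (6) with $p(0)=w_0'$. Since $|p|\le R$, the modification has no effect. Put $z=g(p)$ and

$$
w(t,x)=w_0(x)+\int_0^t(z_x+pz)(\tau,x)\,d\tau .
$$

By (6), $w_x=p$. Hence (5) holds and $u=e^w$ solves (1) classically. On each strip, $w-w_0$ and all derivatives of $w$ of positive order are bounded. This gives the decay.

Such a classical solution is an entropy solution. Indeed, the continuity, $BV$ and weak-form requirements of the definition ([1]; see also [8, Appendix]) follow from smoothness and decay. For smooth $u$ the entropy inequalities have no singular terms, and read

$$
\iint\phi\,uz\,\partial_x\big(J'(u)\big)\le\iint\big(J(u)\,\phi_t-uz\,J'(u)\,\phi_x\big).
$$

Here $\phi$ is a test function and $J'$ is a product of two nonnegative truncation functions, hence Lipschitz. Multiplying $u_t=(uz)_x$ by $J'(u)\phi$ and integrating by parts gives this relation with equality. Uniqueness in (W) finishes the proof. ∎

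## 3. Two estimates

In this section $u$ is a solution with an admissible datum.

The first estimate comes from the following observation. Where $p$ is large, the drift $B$ in (7) exceeds $1$. Steep upward slopes are therefore carried to the left faster than the line $x=a-t$ moves.

**Lemma 4.** *Let $L\ge3$ and $K=\sqrt{1+L^2}$. If $p(0,x)\le L$ for $x\ge a$, then*

$$
p(t,x)\le K(1+d^{-1/2})\qquad\text{whenever } d:=x-a+t>0 .
$$

*Proof.* Where $p\ge3$ we have $B>0$ and $s<1/3$, and therefore

$$
B^2-(1+A)^2=(1-s^2)(1+s^2)^2-(1+s^3)^2=s^2(1-2s-s^2-2s^4)>0 .
$$

So $B>1+A$ at such points. Let $\theta=g(L)$, and define

$$
Z=\theta+(1-\theta)e^{-d},\qquad \mathcal P=\partial_t-A\,\partial_x^2-B\,\partial_x ,
$$

with $A$ and $B$ evaluated along the solution. By (7), $\mathcal Pz=0$. Wherever $z>Z$ we have $p>L\ge3$, and hence

$$
\mathcal PZ=(1-\theta)e^{-d}\,(B-1-A)\ge0 .
$$

Also $z\le Z$ at $t=0$, because $z\le\theta$ for $x\ge a$ and $Z\ge1$ for $x\le a$.

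The maximum principle now gives $z\le Z$ everywhere. In detail, fix $\varepsilon,T>0$ and suppose that

$$
y=z-Z-\varepsilon\big(4t+\sqrt{1+x^2}\big)
$$

is positive somewhere in $[0,T]\times\mathbb R$. Since $z-Z$ is bounded above, $y$ attains a positive maximum, at a time $t>0$. At that point $\mathcal Py\ge0$. But $z>Z$ there, so $\mathcal Py\le-\varepsilon(4-A-|B|)<0$, a contradiction. Now let $\varepsilon\to0$.

We have proved $1-z\ge(1-\theta)(1-e^{-d})$. Let $d>0$. If $p\le L$, the conclusion is clear. Otherwise $1+z>1+\theta$, so $1-z^2\ge(1-\theta^2)(1-e^{-d})$. That is,

$$
1+p^2\le\frac{K^2}{1-e^{-d}}\le K^2\Big(1+\frac1d\Big),
$$

and the conclusion follows. ∎

**Lemma 5.** *The function $E(t)=\int_{\mathbb R}\sqrt{u^2+u_x^2}\,dx$ satisfies*

$$
E'(t)=-\int_{\mathbb R}u\,z_x^2\,dx .
$$

*Consequently, $\displaystyle\int_0^T\!\!\int_{\mathbb R}|u_t|\le(T+\sqrt T)\,E(0)$.*

*Proof.* Lemma 3 justifies differentiation under the integral and integration by parts. From $z^2+s^2=1$ and $z=ps$ we get $s_x=-pz_x$, so $us_x=-u_xz_x$. Hence

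$$
E'=\int(su_t+zu_{xt})=\int(s-z_x)(uz)_x=\int\big(-uzs_x-u_xzz_x-uz_x^2\big)=-\int uz_x^2 .
$$

Thus each of $\int u(t)$, $\int|u_x(t)|$ and $\int_0^T\!\int uz_x^2$ is at most $E(0)$. Since $|u_t|\le|u_x|+u|z_x|$, the Cauchy–Schwarz inequality gives

$$
\int_0^T\!\!\int|u_t|\le TE(0)+\Big(\int_0^T\!\!\int u\Big)^{1/2}\Big(\int_0^T\!\!\int uz_x^2\Big)^{1/2}\le(T+\sqrt T)\,E(0).\qquad ∎
$$

## 4. Proofs of the theorems

Fix a smooth convex function $\chi$ that vanishes on $[a,b]$, is positive elsewhere, and is affine near $\pm\infty$. For Theorem 2, any interval $[a,b]$ will do.

### Proof of Theorem 1

**Step 1: approximation.** Extend $\log u_0$ from $[a,b]$ to a continuous function $\bar w$ that is constant on each of the two remaining half-lines. Then $\bar w$ is $L$-Lipschitz. With standard mollifiers $\rho_n$ of radius $1/n$, set

$$
u_{0,n}=\exp(\rho_n*\bar w-n\chi).
$$

These data are admissible. They are dominated by $\|u_0\|_\infty e^{-\chi}$ and converge pointwise to $u_0$, so they converge in $L^1$. Let $u_n$ be the corresponding solutions, with associated functions $w_n,p_n,z_n$. By (W),

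$$
\sup_{t\ge0}\|u_n(t)-u(t)\|_1\to0 . \tag{8}
$$

**Step 2: support.** The total mass of $u_n$ is constant. Since $|z_n|<1$, the mass $m_n(t)=\int_{I_t}u_n(t)$ is nondecreasing:

$$
m_n'(t)=\big[u_n(1+z_n)\big](t,b+t)+\big[u_n(1-z_n)\big](t,a-t)\ge0 .
$$

Passing to the limit with (8), we get $M\le\int_{I_t}u(t)\le\int_{\mathbb R}u(t)=M$. So $u(t)=0$ a.e. outside $I_t$, and $m_n(t)\to M$ uniformly in $t$.

**Step 3: uniform bounds.** We have $\chi'\ge0$ on $[a,\infty)$ and $\chi'\le0$ on $(-\infty,b]$. Hence $p_n(0,x)\le L$ for $x\ge a$, and $p_n(0,x)\ge-L$ for $x\le b$. Apply Lemma 4 to $u_n$ and to the reflected solution $u_n(t,a+b-x)$. This gives (3) for $u_n$.

Integrating (3) between $x$ and $y$ gives (4) for $u_n$. Since $u_n(t)$ takes its mean value $m_n(t)/\ell(t)$ somewhere in $I_t$, it follows that

$$
\Big|w_n(t,x)-\log\frac{m_n(t)}{\ell(t)}\Big|\le\omega(\ell(t)),\qquad x\in I_t . \tag{9}
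$$

**Step 4: smoothness.** By (3) and (9), $p_n$ and $w_n$ are bounded on compact subsets of $D$, uniformly in $n$. Thus $A=g'(p_n)$ is bounded away from zero on these sets, and (5) and (6) are uniformly parabolic there.

Near any point of $D$, apply (P2) on successively smaller rectangles. The De Giorgi–Nash estimate for (6) bounds $p_n$ in $C^\gamma$. If $p_n$ is bounded in $C^{k+\gamma}$, the Schauder estimate for (5) bounds $w_n$ in $C^{k+2+\gamma}$, and hence $p_n$ in $C^{k+1+\gamma}$. By induction, every derivative of $w_n$ is locally bounded in $D$, uniformly in $n$.

A subsequence of $w_n$ therefore converges in $C^\infty_{\rm loc}(D)$ to a function $w$. By (8), for every $t>0$ we have $u(t)=e^{w(t)}$ a.e. in $I_t$. Take the representative of $u$ that equals $e^w$ in $D$ and zero elsewhere for $t>0$. The bounds (3) and (4) pass to the limit, and (9) becomes (2).

By (2) and (3), $u(t)\in W^{1,q}(I_t)$ for $1\le q<2$. Its extension by zero therefore lies in $BV(\mathbb R)$. ∎

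### Proof of Theorem 2

By cutting off and mollifying, choose $0\le f_n\in C_c^\infty(\mathbb R)$ with $f_n\to u_0$ in $L^1$ and $\limsup\|f_n'\|_1\le|Du_0|(\mathbb R)$. The data $f_n+\frac1ne^{-\chi}$ are admissible. Their solutions $u_n$ satisfy (8) by (W), and

$$
\limsup_n E_n(0)\le\|u_0\|_1+|Du_0|(\mathbb R).
$$

For $\phi\in C_c^\infty((0,T)\times\mathbb R)$, Lemma 5 gives

$$
\Big|\iint u\,\phi_t\Big|=\lim_n\Big|\iint(u_n)_t\,\phi\Big|\le(T+\sqrt T)\big(\|u_0\|_1+|Du_0|(\mathbb R)\big)\|\phi\|_\infty .
$$

The Riesz representation theorem concludes the proof. ∎

This completes the proof of all three parts of [8, Theorem 1.1].

## 5. A complement: locally Lipschitz data

Propositions 3.1 and 3.2 of [8] extend interior smoothness to data that are only locally Lipschitz in $(a,b)$ and may vanish at the endpoints. This also follows from (7), with a different barrier. The idea of localizing in the mass variable comes from [8].

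**Proposition 6.** *Let $u_0$ be bounded, positive and locally Lipschitz in $(a,b)$, and zero elsewhere. Then the entropy solution is positive and smooth in $D$, and $u(t)=0$ outside $\overline{I_t}$.*

*Proof.* First consider a solution with an admissible datum whose mass and supremum are both at most $U$. Equation (1) can be written as $u_t=s^3u_{xx}+z^3u_x$, so $u\le U$ by the maximum principle. The function $F(t,x)=\int_{-\infty}^xu(t,\xi)\,d\xi$ satisfies

$$
\mathcal PF=uz-Aup-Bu=-2s^2uz .
$$

Fix $a'<b'$ and let $\Phi=(F-F(0,a'))\,(F(0,b')-F)$. Then

$$
\mathcal P\Phi\le2U|\mathcal PF|+2Au^2\le6U^2s^2\le12U^2(1-|z|).
$$

Put $Y=\delta e^{-12U^2t}\Phi$ with $0<\delta\le1$. Then $\mathcal PY\le0$ wherever $1-|z|<Y$. The maximum principle argument of Lemma 4, applied to $\pm z$ and $Z=1-Y$, shows that

$$
1-|z|\ge\delta e^{-12U^2t}\,\Phi \tag{10}
$$

for all $t$, provided this holds at $t=0$. Now $\Phi(0,\cdot)\le U^2$, and $\Phi(0,\cdot)\le0$ outside $[a',b']$. So (10) holds with a $\delta$ depending only on $U$ and an upper bound for $|p(0,\cdot)|$ on $[a',b']$.

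Now let $u_0$ be as in the statement, and take $a_n\downarrow a$ and $b_n\uparrow b$. The data $u_0\mathbf 1_{[a_n,b_n]}$ satisfy (H). By Theorem 1 and the order preservation in (W), $u$ is locally bounded away from zero in $D$.

Apply Step 1 to these data and take a diagonal sequence. This gives admissible data $u_{0,n}\le\|u_0\|_\infty$ converging to $u_0$ in $L^1$, such that $p_n(0,\cdot)$ is bounded on each compact subset of $(a,b)$, uniformly in $n$. Statement (8) and Step 2 hold unchanged, which proves the claim about the support. Moreover $F_n\to F$ uniformly, where $F$ is now the primitive of $u$, and $0<F<\int u_0$ in $D$.

Given a compact rectangle $Q\subset D$, choose $a',b'\in(a,b)$ with $F(0,a')<\min_QF$ and $\max_QF<F(0,b')$. Then (10) bounds $p_n$ uniformly on $Q$. The $x$-averages of $u_n$ over $Q$ converge uniformly to those of $u$, which are bounded above and away from zero. So $w_n$ is uniformly bounded on $Q$ too, and the argument of Step 4 applies. ∎
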